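\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\begin{document}

\title{Fibrewise trivial bundles over resolutions\\ of rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
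We construct a complex fourfold $X$ with rational singularities and a rank two
bundle over a resolution of $X$ which is trivial on every reduced fibre but does
not descend to $X$. In higher dimension the bundle can be taken to be trivial on
every scheme-theoretic fibre. We deduce that, for a connected linear algebraic
group $G$, fibrewise trivial $G$-bundles always descend to rational singularities
if and only if $G$ is solvable.
\end{abstract}

\section{Introduction}

A standard way to produce a bundle over a singular variety is to build it over a
resolution and then check its restrictions to the fibres. The classical case is
that of line bundles: if the singularities are rational, a line bundle which is
trivial on the fibres comes from the singular variety. In higher rank,
Friedman--Morgan \cite[\S3]{FM} proved the same statement for surfaces with
rational double points. Greb--Kebekus--Peternell--Taji \cite[Theorem 1.2]{GKPT}
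proved it for klt spaces of any dimension, where it is enough that the bundle be
numerically flat on the fibres. This is a main step in their nonabelian Hodge
correspondence. There are versions for contractions which are not birational, by
Druel--Lo Bianco \cite{DL}, and for Higgs bundles over K\"ahler klt spaces, by
Zhang--Zhang--Zhang \cite{ZZZ}. In characteristic $p$, Bhatt--Scholze
\cite[Theorem 1.3]{BS} showed that after perfection, triviality on the geometric
fibres gives descent along every proper surjection with connected geometric fibres.

Here we ask whether the theorem for line bundles holds in every rank. Let
\[
\pi:Y\rightarrow X
\]
be a projective resolution of a complex variety with rational singularities, so
that $R\pi_*O_Y=O_X$. Does every vector bundle over $Y$ which is trivial on the
fibres of $\pi$ descend to $X$? The descent theorem of \cite{GKPT} is introduced
there as the higher rank form of the theorem for line bundles, under the stronger
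klt hypothesis. To our knowledge the case of rational singularities has remained
open. We show that the answer is negative, for either meaning of the word fibre.

\begin{theorem}\label{main}
$($Propositions \ref{bundle}, \ref{contract}, \ref{cut}, \ref{P2} and \ref{P4}$)$

$(i)$ There exist an affine fourfold $X$ with rational singularities, a projective
resolution $\pi:Y\to X$, and a rank two bundle $F$ over $Y$ with trivial
determinant, such that $F$ is trivial on every reduced fibre of $\pi$ and does not
descend to $X$.

$(ii)$ There exist such $X$, $Y$ and $F$, with $X$ of larger dimension, for which
$F$ is trivial on every scheme-theoretic fibre of $\pi$.

$(iii)$ In both cases there is a point $o\in X$ with the following property. For
every $k\geq1$ and every open neighbourhood $U$ of $o$, all sections of $S^kF$
over $\pi^{-1}(U)$ vanish at every point of $\pi^{-1}(o)$.
\end{theorem}

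Adding trivial summands and multiplying by affine spaces, we get examples as in
$(i)$ of every rank at least two and every dimension at least four.

\begin{remark}
Numerical flatness on the fibres is insufficient for a simple reason: a fibre may
carry a non-trivial flat bundle. This happens for the cone over an Enriques
surface, and it agrees with the expectation in \cite[\S1.3]{GKPT} that the results
there are limited to klt spaces. Theorem \ref{main} gives a second obstruction,
which cannot be seen on the fibres and does not occur in rank one. The closest
earlier example we know of is due to Burke \cite[Example 7.2]{B}, who resolves a
rational singularity so that a scheme-theoretic fibre has $H^1(O)\neq0$.
\end{remark}

We can say exactly for which structure groups this obstruction occurs.

\begin{theorem}\label{groups}
For a connected complex linear algebraic group $G$ the following are equivalent,
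where $\pi:Y\to X$ runs over all projective resolutions of varieties with rational
singularities.

$(i)$ $G$ is solvable.

$(ii)$ Every $G$-bundle over $Y$ which is trivial on all reduced fibres descends
to $X$.

$(iii)$ Every $G$-bundle over $Y$ which is trivial on all scheme-theoretic fibres
descends to $X$.
\end{theorem}

For projective morphisms of varieties in characteristic $p$, Cascini--Tanaka
\cite{CT} proved that a line bundle which is semiample on all fibres is relatively
semiample. This is known to fail in characteristic zero. It still fails when the
structure sheaf has no higher direct images.

\begin{corollary}\label{semiample}
There exist a smooth complex variety $T$, a projective morphism $q:T\to X$ with
$Rq_*O_T=O_X$, and a line bundle over $T$ which is globally generated on every
scheme-theoretic fibre of $q$ but is not $q$-semiample.
\end{corollary}

The construction has two steps. We first find a non-reduced projective scheme $Z$
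whose structure sheaf has no higher cohomology, together with a bundle which is
trivial on $Z_{red}$ but not on $Z$. Then we place $Z$ over a rational singularity.

\begin{example}
Let $A$ be the kernel of a general map
$O_{\PP^2}(-1)^{\oplus5}\to O_{\PP^2}^{\oplus3}$. The only cohomology of $A$ is
$V=H^1(A)\cong\C^3$, and the only cohomology of $S^2A$ is $H^2(S^2A)=\wedge^2V$. An
extension of $A$ by $S^2A$ defines a thickening $Z$ of $\PP^2$ of multiplicity six,
and $O_Z$ has no higher cohomology exactly when the connecting map
$\delta:V\to\wedge^2V$ is bijective.

A first order deformation $\varphi\in V\otimes\mathfrak{gl}_r$ of the trivial
bundle extends to $Z$ when $\delta\varphi+\varphi\wedge\varphi=0$. For $r=1$ the
quadratic term vanishes, so $\varphi=0$ if $\delta$ is bijective. But we can take
$V=\slt^*$ and let $\delta$ be the Chevalley--Eilenberg differential. This map is
bijective, and every representation of $\slt$ solves the equation.
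\end{example}

Section 2 defines these thickenings and constructs the bundles over them. In
section 3 we obtain rational singularities from them. Sections 4 and 5 give the two
thickenings we need, supported on $\PP^2$ and on $\PP^4$. The main results are
proved in section 6, and the appendix treats surfaces.

Notations: all schemes are over $\C$. We write $S^k$ for symmetric powers. A bundle
over $Y$ \emph{descends} if it is the pullback of a bundle over $X$. As
$\pi_*O_Y=O_X$, a vector bundle descends if and only if it is trivial over
$\pi^{-1}(U)$ for all $U$ in some open cover of $X$.

\section{Bundles over thickenings}

\subsection{$\slt$-thickenings}

Fix a basis $a_1,a_2,a_3$ of $\slt$ and write $[a_i,a_j]=\sum_k\gamma_{ij}^ka_k$.
Let $B=\PP^n$. Suppose we are given an exact sequence of vector bundles over $B$,
\[
0\rightarrow M\rightarrow I\rightarrow A\rightarrow0,
\]
and an inclusion $S^2A\subset M$ as a subbundle. The composite
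$I\otimes I\to S^2A\subset I$ is a commutative product on $I$ with $I^2=S^2A$ and
$IM=0$. All triple products vanish, so it is associative. We put
\[
Z:=\Spec_B(O_B\oplus I).
\]
This is a projective scheme with $Z_{red}=B$. Denote by
$\delta:H^1(B,A)\to H^2(B,M)$ the connecting map.

\begin{definition}\label{def}
We call $Z$ an $\slt$-thickening of $B$ if $H^1(B,A)$ has a basis $x_1,x_2,x_3$
and the following hold.

$(a)$ $H^i(B,A)=0$ for $i\geq2$, and $H^i(B,M)=0$ for $i=1$ and for $i\geq3$.

$(b)$ The cup products $x_1x_2$, $x_1x_3$, $x_2x_3$ form a basis of $H^2(B,M)$.

$(c)$ $\delta(x_k)=-\sum_{i<j}\gamma_{ij}^kx_ix_j$ for $k=1,2,3$.
\end{definition}

\begin{lemma}\label{acyclic}
If $Z$ is an $\slt$-thickening, then $H^i(Z,O_Z)=0$ for $i>0$.
\end{lemma}

\begin{proof}
The bracket $\wedge^2\slt\to\slt$ is bijective, so $\delta$ is bijective by $(b)$
and $(c)$. With $(a)$, the long exact sequence gives $H^i(B,I)=0$ for $i>0$.
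\end{proof}

\subsection{The rank two bundle}

\begin{proposition}\label{bundle}
Over an $\slt$-thickening $Z$ there is a rank two bundle $F_Z$ such that $F_Z|_B$
is trivial and the restriction map
\[
H^0(Z,S^kF_Z)\longrightarrow H^0(B,S^kF_Z|_B)
\]
is zero for every $k\geq1$.
\end{proposition}

\begin{proof}
We change the holomorphic structure of the bundle $(O_B\oplus I)\otimes\C^2$ over
$B$ to $\dbar_\varphi:=\dbar+\varphi$, with
$\varphi\in\Omega^{0,1}(B,I\otimes\slt)$. The integrability condition is
\[
\dbar\varphi+\varphi\wedge\varphi=0 .
\]
As $\varphi$ takes values in a nilpotent Lie algebra, this can be solved one layer
at a time, in the manner of \cite[\S2.2]{CL} and \cite[\S3]{FM}. In those papers
the obstruction groups vanish. Here the obstruction group is not zero, but the
obstruction class vanishes by $(c)$.

Choose $\theta_k\in\Omega^{0,1}(B,I)$ lifting a Dolbeault representative of $x_k$.
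Then $\dbar\theta_k$ takes values in $M$ and represents $\delta(x_k)$. The product
on $I$ is commutative, so $\theta_i\wedge\theta_j=-\theta_j\wedge\theta_i$. For
$\varphi_1:=\sum_k\theta_k\otimes a_k$ we therefore have
\[
\dbar\varphi_1+\varphi_1\wedge\varphi_1
=\sum_k\Big(\dbar\theta_k+\sum_{i<j}\gamma_{ij}^k\,\theta_i\wedge\theta_j\Big)\otimes a_k .
\]
By $(c)$ this equals $-\dbar\varphi_2$ for some
$\varphi_2\in\Omega^{0,1}(B,M\otimes\slt)$. Since $IM=0$, the form
$\varphi:=\varphi_1+\varphi_2$ satisfies the integrability condition.

Let $F_Z$ be the resulting holomorphic bundle over $B$. The operator
$\dbar_\varphi$ commutes with multiplication by holomorphic sections of
$O_B\oplus I$. So $F_Z$ is an $O_Z$-module, and it is algebraic by GAGA. We have
$F_Z/IF_Z=O_B^{\oplus2}$. By Nakayama's lemma $F_Z$ is locally a quotient of
$O_Z^{\oplus2}$. Both are locally free of the same rank over $O_B$, hence $F_Z$ is
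locally free of rank two over $O_Z$.

The bundle $S^kF_Z$ is $(O_B\oplus I)\otimes S^k\C^2$ with the operator
$\dbar+\varphi$. Write a holomorphic section as $v+u$, where $v$ is a function with
values in $S^k\C^2$ and $u$ is a smooth section of $I\otimes S^k\C^2$. Then
$\dbar v=0$, so $v$ is constant. Reducing the equation
$\dbar u+\varphi(v+u)=0$ modulo $M$, we get
\[
\sum_ix_i\otimes a_iv=0\in H^1(B,A)\otimes S^k\C^2 .
\]
Thus $v$ is killed by $\slt$, and $v=0$ because $k\geq1$.
\end{proof}

\section{Rational singularities from thickenings}

In this section $Z$ is an $\slt$-thickening of $B$, embedded as a closed subscheme
in a smooth projective variety $P$ of dimension $N$. We fix a very ample line
bundle $O_P(1)$.

\subsection{Weighted ideals}

Let $J_1\supset J_2\supset J_3$ be the preimages in $O_P$ of the ideals
$I\supset M\supset0$ of $O_Z$. So $J_1$ is the ideal of $B$ and $J_3$ is the ideal
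of $Z$. Put $J_0=O_P$, and for $k>3$ put
\[
J_k:=\sum_{\alpha+2\beta+3\gamma\geq k}J_1^\alpha J_2^\beta J_3^\gamma .
\]

\begin{lemma}\label{coord}
Near each point of $B$ there are \'etale coordinates $(s,y,w,z)$ on $P$, in four
groups of weights $0,1,2,3$ respectively, such that $J_k$ is generated by the
monomials of weight at least $k$. The first three groups have $n$,
$\operatorname{rank}A$ and $\operatorname{rank}(M/S^2A)$ members, and the $s$
restrict to coordinates on $B$. In particular every $J_k/J_{k+1}$ is a locally free
$O_B$-module.
\end{lemma}

\begin{proof}
Take coordinates $s$ on $B$, sections $y$ of $I$ which give a local basis of $A$,
and sections $w$ of $M$ which give a local basis of $M/S^2A$. Since $I^2=S^2A$,
they form a basis of the cotangent space of $Z$ at the given point. Lift them to
$P$, and complete them to a coordinate system by elements $z$ of $J_3$.

Let $J_k'$ be the ideal generated by the monomials of weight at least $k$. Then
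$J_k'\subset J_k$ for $k\leq3$. The ideals $J_1'$ and $J_1$ define smooth
subvarieties of the same dimension, so they agree near the point. The quotient
$J_k'/J_{k+1}'$ is free over $O_B$ on the monomials in $y,w,z$ of weight $k$.
Therefore $O_P/J_3'\to O_Z$ maps the graded pieces isomorphically onto $O_B$, $A$
and $M$. This gives $J_k'=J_k$ for $k\leq3$, and then for all $k$.
\end{proof}

The algebra $\bigoplus_kJ_k$ is generated in degrees at most three, so
$\bigoplus_jJ_{3j}$ is also a finitely generated $O_P$-algebra. Say it is generated
by the terms with $j\leq r$. Choose $e\geq1$ such that $J_{3j}(ej)$ is globally
generated for $j\leq r$.

\begin{lemma}\label{serre}
For all large $d$ we have $H^i(P,J_{3j}(md))=0$ whenever $i>0$, $j\geq1$ and
$m\geq\max(1,j-1)$.
\end{lemma}

\begin{proof}
The algebra $\bigoplus_jJ_{3j}(ej)$ is generated by finitely many global sections.
So it is the structure sheaf of a closed subscheme of the product of $P$ with an
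affine space. Serre vanishing over this affine space gives $k_0\geq0$ with
$H^i(P,J_{3j}(ej+k))=0$ for all $i>0$, $j\geq0$ and $k\geq k_0$. Any
$d\geq2e+k_0$ will do.
\end{proof}

\subsection{Contracting the thickening}

Fix $d>e$ as in Lemma \ref{serre}. Let $D=\{h=0\}$ be a member of $|O_P(d)|$ which
meets $B$ transversally. Inside the sheaf of rational functions on $P$ we define
\[
\fa:=\sum_{j\geq1}J_{3j}(jD),\qquad Y_1:=\Spec_P(O_P+\fa).
\]
The birational morphism $p:Y_1\to P$ is a weighted form of an affine modification
\cite{KZ}, and $\fa$ is an ideal of $O_{Y_1}$.

\begin{proposition}\label{contract}
The variety $Y_1$ has quotient singularities, and there is a projective morphism
$f:Y_1\to\Aff^\nu$ with the following properties.

$(i)$ The scheme $f^{-1}(0)$ has ideal $\fa$, and $p$ maps it isomorphically onto
$Z$.

$(ii)$ $f$ is a closed immersion over $\Aff^\nu\setminus\{0\}$.

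$(iii)$ $H^i(Y_1,O_{Y_1})=0$ for $i>0$, and $H^0(Y_1,O_{Y_1})\to H^0(Z,O_Z)$ is
surjective.
\end{proposition}

We begin with a local description of $Y_1$. It coincides with $P$ over
$P\setminus D$, and it has no points over $D\setminus B$.

\begin{lemma}\label{chart}
Over a neighbourhood of a point of $B\cap D$, the variety $Y_1$ is \'etale over
$\Aff^N/\mu_3$. Here $\Aff^N$ has coordinates $(t,s',\bar y,\bar w,\bar z)$, on
which $\mu_3$ acts with weights $(1,0,-1,-2,0)$. If $M=S^2A$, then $\fa$ comes from
an ideal on $\Aff^N/\mu_3$ whose extension to $\Aff^N$ is $(\bar y)^3+(\bar z)$.
\end{lemma}

\begin{proof}
By transversality we may take $s=(h,s')$ in Lemma \ref{coord}, where $h$ now
denotes a local equation of $D$. Then $O_P+\fa$ is obtained by \'etale base change
from the $\C[s']$-algebra spanned by the elements $h^iu$, where $u$ is a monomial
in $y,w,z$, and $i\in\mathbb{Z}$ satisfies $3i+\operatorname{wt}(u)\geq0$. The
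substitution
\[
h=t^3,\qquad y=t\bar y,\qquad w=t^2\bar w,\qquad z=t^3\bar z
\]
identifies this algebra with the ring of $\mu_3$-invariants. The ideal $\fa$ is
generated by the elements $u/h^j=t^{\operatorname{wt}(u)-3j}\bar u$ with $j\geq1$
and $\operatorname{wt}(u)\geq3j$. If there are no variables $w$, they generate
$(\bar y)^3+(\bar z)$ on $\Aff^N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contract}]
The first assertion follows from Lemma \ref{chart}. Put
$\fa_m:=\sum_{1\leq j\leq m}J_{3j}(jD)$ and $\fa_0:=0$. By Lemma \ref{coord}, a
local equation of $D$ is a non-zero-divisor on $O_P/J_{3m}$. Also
$O_P+\fa_{m-1}\subset O_P((m-1)D)$. Hence for $m\geq1$,
\[
J_{3m}(mD)\cap(O_P+\fa_{m-1})=J_{3m}((m-1)D).
\]
For $m=1$ this gives $(O_P+\fa_1)/\fa_1=O_Z$. For $m\geq2$ the right-hand side lies
in $\fa_{m-1}$, so
\[
\frac{O_P+\fa_m}{O_P+\fa_{m-1}}\cong\frac{\fa_m}{\fa_{m-1}}
\cong\frac{J_{3m}(mD)}{J_{3m}((m-1)D)} .
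\]
By the first isomorphism, $(O_P+\fa_m)/\fa_m=O_Z$ for all $m\geq1$. Thus
\[
0\rightarrow\fa\rightarrow p_*O_{Y_1}\rightarrow O_Z\rightarrow0
\]
is exact. By the second isomorphism and Lemma \ref{serre}, no $\fa_m$ has higher
cohomology, and neither does their union $\fa$. As $p$ is affine, $(iii)$ now
follows from Lemma \ref{acyclic}.

Let the coordinates of $f$ be the functions $f_{g,\ell}:=g\ell/h^j$, where
$1\leq j\leq r$, $g$ runs over a basis of $H^0(P,J_{3j}(jd-1))$, and $\ell$ runs
over a basis of $H^0(P,O_P(1))$. Since $jd-1\geq ej$, these functions generate
$O_P+\fa$ as an $O_P$-algebra and $\fa$ as an ideal. So
$(p,f):Y_1\to P\times\Aff^\nu$ is a closed immersion, $f$ is projective, and $(i)$
holds.

Each $g/h^j$ is a regular section of $p^*O_P(-1)$. Where $f_{g,\ell}\neq0$, the
section $p^*\ell$ is therefore invertible, and
$p^*(\ell'/\ell)=f_{g,\ell'}/f_{g,\ell}$ for all $\ell'$. So on this open set the
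coordinates of $p$ are regular functions of the coordinates of $f$. This proves
$(ii)$.
\end{proof}

From now on we identify $Z$ with $f^{-1}(0)\subset Y_1$.

\subsection{Reduction to dimension four}

\begin{proposition}\label{cut}
Suppose $B=\PP^2$, $\operatorname{rank}A=2$ and $M=S^2A$. Then there exist a closed
subscheme $Y_2\subset Y_1$ containing $Z$, a smooth scheme $Y$ of pure dimension
four, and a projective morphism $\mu:Y\to Y_2$ which is an immersion on a dense
open subset of $Y$, such that
\[
R\mu_*O_Y=O_{Y_2}\qquad\text{and}\qquad H^i(Y,O_Y)=0\ \text{ for }i>0.
\]
\end{proposition}

Put $c:=N-4$, the number of variables $z$. Let $\mu:\widetilde Y\to Y_1$ be a
projective log resolution of $\fa$, with
$\fa\,O_{\widetilde Y}=O_{\widetilde Y}(-\Gamma)$. The divisor $\Gamma$ is
exceptional because $Z$ has codimension at least two. The proposition rests on the
next lemma.

\begin{lemma}\label{push}
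$R\mu_*O_{\widetilde Y}(j\Gamma)=O_{Y_1}$ for $0\leq j\leq c$.
\end{lemma}

\begin{proof}
On a smooth variety, the ideal $(y_1,y_2)^3+(z_1,\dots,z_c)$ has log canonical
threshold $c+\frac23$ \cite{H}. Over $B\setminus D$ this ideal is $\fa$. Over
$B\cap D$ it is the extension of $\fa$ to the cover in Lemma \ref{chart}, and that
cover is \'etale in codimension one. So the pair $(Y_1,\fa^c)$ is klt
\cite[Proposition 5.20]{KM}. In other words, the discrepancy $a(E)$ of each prime
divisor $E\subset\widetilde Y$ satisfies $a(E)>c\operatorname{ord}_E(\Gamma)-1$.

A local section of $\omega_{Y_1}$ has integral order at least $a(E)$ along $E$,
hence order at least $c\operatorname{ord}_E(\Gamma)$. This shows
$\mu_*\omega_{\widetilde Y}(-j\Gamma)=\omega_{Y_1}$. The higher direct images
vanish by the relative Kawamata--Viehweg theorem, because $-\Gamma$ is $\mu$-nef.
Since $Y_1$ is Cohen--Macaulay, Grothendieck duality gives
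\[
R\mu_*O_{\widetilde Y}(j\Gamma)\cong R\mathcal{H}om(\omega_{Y_1},\omega_{Y_1}),
\]
which is concentrated in degree zero. Finally the natural map
$O_{Y_1}\to\mu_*O_{\widetilde Y}(j\Gamma)$ is bijective, as $Y_1$ is normal and
$\Gamma$ is exceptional.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cut}]
The coordinates of $f$ generate $O_{\widetilde Y}(-\Gamma)$. Take general linear
combinations $f_1,\dots,f_c$ of them. Let $Y_2\subset Y_1$ be their zero scheme as
functions, so that $Z\subset Y_2$. Let $Y\subset\widetilde Y$ be their zero scheme
as sections of $O_{\widetilde Y}(-\Gamma)$. By Bertini's theorem $Y$ is smooth of
pure dimension four, and no component of $Y$ lies in the exceptional locus of
$\mu$.

The Koszul resolution of $O_Y$ has terms
$\wedge^j\C^c\otimes O_{\widetilde Y}(j\Gamma)$. By Lemma \ref{push}, $R\mu_*O_Y$
is represented by the Koszul complex of $f_1,\dots,f_c$ on $O_{Y_1}$. This complex
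lies in degrees $\leq0$, while $R\mu_*O_Y$ has cohomology only in degrees $\geq0$.
Hence $R\mu_*O_Y=O_{Y_2}$. The terms of the same complex have no higher cohomology
by Proposition \ref{contract}$(iii)$, so $H^i(Y,O_Y)=0$ for $i>0$.
\end{proof}

\section{$\PP^2$ case}

We now construct $\slt$-thickenings. The following lemma gives condition $(b)$ in
both of our cases.

\begin{lemma}\label{square}
Suppose a bundle $A$ over $\PP^n$ lies in the triangulated category generated by
$O,O(-1),\dots,O(-m)$, where $2m\leq n$, and suppose $H^i(A)=0$ for $i\geq2$. Then
cup product gives isomorphisms
\[
H^1(S^2A)\cong H^0(A)\otimes H^1(A),\qquad H^2(S^2A)\cong\wedge^2H^1(A),
\]
and $H^i(S^2A)=0$ for $i\geq3$.
\end{lemma}

\begin{proof}
The product $R\Gamma(E)\otimes R\Gamma(E')\to R\Gamma(E\otimes E')$ is an
isomorphism for $E=O(-i)$ and $E'=O(-j)$ with $0\leq i,j\leq m$, since both sides
vanish unless $i=j=0$. Both sides are exact in each variable, so it is an
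isomorphism for $E=E'=A$. Now take invariants under the exchange of the two
factors, which acts on cohomology with the Koszul sign.
\end{proof}

\begin{proposition}\label{P2}
There is an $\slt$-thickening of $\PP^2$ with $\operatorname{rank}A=2$ and
$M=S^2A$.
\end{proposition}

\begin{proof}
Let $\ell_1,\ell_2,\ell_3$ be a basis of $H^0(O(1))$ and let $v_1,v_2,v_3$ be a
basis of $V=\C^3$. Put
\begin{align*}
\ell_4&=\ell_1+\ell_2+\ell_3,&\ell_5&=\ell_1+2\ell_2+3\ell_3,\\
v_4&=v_1+v_2+v_3,&v_5&=v_1+3v_2+2v_3.
\end{align*}
Any three of the $\ell_i$ are independent, and so are any three of the $v_i$. So at
each point at least three $\ell_i$ are non-zero, and the map with components
$v_i\ell_i$ is surjective in the sequence
\begin{equation}\label{steiner}
0\rightarrow A\rightarrow Q:=O(-1)^{\oplus5}\rightarrow V\otimes O\rightarrow0 .
\end{equation}
This defines a rank two bundle $A$. Up to a twist it is the dual of a Steiner
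bundle \cite{DK}. Its only cohomology is $H^1(A)=V$. By Lemma \ref{square},
conditions $(a)$ and $(b)$ hold for $M=S^2A$ and any basis of $V$.

We claim that $H^2(M(1))=0$. From (\ref{steiner}) we get the exact sequence
\[
0\rightarrow S^2A\rightarrow S^2Q\rightarrow Q\otimes V\rightarrow
\wedge^2V\otimes O\rightarrow0 .
\]
After twisting by $O(1)$, it shows that $H^2(M(1))$ is the quotient of
$\wedge^2V\otimes H^0(O(1))$ by the span of the elements
$(v_i\wedge v)\otimes\ell_i$, for $v\in V$ and $1\leq i\leq5$. Identify
$(\wedge^2V)^*$ with $V$. A functional on this quotient is then a linear map
$\tau:H^0(O(1))\to V$ with $\tau(\ell_i)=\lambda_iv_i$ for some scalars
$\lambda_i$. The formulas for $\ell_4$ and $v_4$ give
$\lambda_1=\lambda_2=\lambda_3=\lambda_4$. Those for $\ell_5$ and $v_5$ give
$\lambda_1(1,2,3)=\lambda_5(1,3,2)$. So $\tau=0$, which proves the claim.

Therefore $\Ext^2(Q,M)=0$, and (\ref{steiner}) gives a surjection
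\[
\Ext^1(A,M)\longrightarrow\Ext^2(V\otimes O,M)=\Hom(H^1(A),H^2(M)).
\]
Up to sign it sends an extension to its connecting map. So some extension $I$
satisfies $(c)$.
\end{proof}

\section{$\PP^4$ case}

To control the scheme-theoretic fibre, we need a thickening with many global
functions.

\begin{proposition}\label{P4}
There exist an $\slt$-thickening $Z$ of $B=\PP^4$ and a closed subscheme
$Z_0\subset Z$, cut out by global sections of $I$, such that every vector bundle
over $Z_0$ which is trivial on $B$ is trivial.
\end{proposition}

We use the Koszul sequence over $\PP^4$,
\begin{equation}\label{koszul}
0\rightarrow\Omega^2\rightarrow O(-2)^{\oplus10}\rightarrow O(-1)^{\oplus5}
\rightarrow O\rightarrow0 .
\end{equation}
By Bott's formula, $\Omega^2(j)$ has no cohomology for $j=-1,1,2$, and the only
cohomology of $\Omega^2$ is $H^2(\Omega^2)=\C$. Put $K:=\Omega^2\otimes V$ with
$V=\C^3$. It is a subbundle of $O(-2)^{\oplus30}$, hence of a trivial bundle
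$W\otimes O$. Define $A$ by
\begin{equation}\label{quot}
0\rightarrow K\rightarrow W\otimes O\rightarrow A\rightarrow0 .
\end{equation}
Then $H^0(A)=W$, $H^1(A)\cong H^2(K)\cong V$, and $H^i(A)=0$ for $i\geq2$. Lemma
\ref{square} applies with $m=2$.

\begin{lemma}\label{realize}
Every linear map $H^2(K)\to H^2(S^2A)$ is induced by a morphism of sheaves
$K\to S^2A$.
\end{lemma}

\begin{proof}
Tensor (\ref{koszul}) with $\Omega^2(1)$ and with $\Omega^2(2)$. We find that
$\Omega^2\otimes\Omega^2(1)$ has cohomology only in degree three, and
$\Omega^2\otimes\Omega^2(2)$ only in degree two. Since $K(1)$ and $K(2)$ have no
cohomology, the resolution
\[
0\rightarrow K\otimes K\rightarrow(K\otimes W)^{\oplus2}\rightarrow
W\otimes W\otimes O\rightarrow A\otimes A\rightarrow0
\]
gives
\begin{align*}
H^2(A\otimes A(1))&\cong H^4(K\otimes K(1))=0,\\
H^1(A\otimes A(2))&\cong H^3(K\otimes K(2))=0.
\end{align*}
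The same vanishing holds for the summand $S^2A$. Split (\ref{koszul}) into two
short exact sequences at $\Omega^1$. Both connecting maps
\[
\Hom(\Omega^2,S^2A)\longrightarrow\Ext^1(\Omega^1,S^2A)\longrightarrow H^2(S^2A)
\]
are then surjective. Their composite evaluates a morphism on a generator of
$H^2(\Omega^2)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Let $M$ be the universal extension
\[
0\rightarrow S^2A\rightarrow M\rightarrow H^1(S^2A)\otimes O\rightarrow0 .
\]
Then $H^1(M)=0$ and $H^i(M)=H^i(S^2A)$ for $i\geq2$. So $(a)$ and $(b)$ hold by
Lemma \ref{square}. Given $\psi:K\to S^2A$, let $I$ be the pushout of (\ref{quot})
along $K\to S^2A\subset M$. Its connecting map is
$H^1(A)\cong H^2(K)\to H^2(M)$, induced by $\psi$. By Lemma \ref{realize} we can
choose $\psi$ so that $(c)$ holds.

The pushout comes with a map $W\otimes O\to I$. Let $I_0$ be the ideal of $O_Z$
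generated by the global sections $W$, and let $Z_0$ be the subscheme it defines.
Since $W$ generates $A$, we have $I\cdot W=S^2A$. So $I_0$ is the sum of $S^2A$ and
the image of $W\otimes O$. As $\psi$ takes values in $S^2A$, we have
$I_0\cap M=S^2A$. Also $I_0+M=I$. Thus
\[
I/I_0\cong M/S^2A,
\]
which is a trivial bundle over $B$. It is the ideal of $B$ in $Z_0$, and its $H^1$
vanishes. So for a bundle over $Z_0$, any trivializing sections over $B$ lift to
$Z_0$, and the lifts trivialize it.
\end{proof}

\section{Proof of main results}

We first recall why the theorem holds in rank one, since we use this both for the
determinant of $F$ and for Theorem \ref{groups}.

\begin{lemma}\label{line}
Let $\pi:Y\to X$ be a projective resolution of a variety with rational
singularities, and let $E$ be the reduced fibre over $x\in X$. A line bundle $L$
which is trivial on $E$ is trivial over $\pi^{-1}(U)$ for some neighbourhood $U$ of
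$x$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal of $E$, and let $E_m$ be defined by $\mathcal I^m$.
Since $H^0(E,O_E)=\C$ and $R^1\pi_*O_Y=0$, we have $R^1\pi_*\mathcal I=0$. The
bundle $L$, with a fixed trivialization on $E$, gives compatible classes in the
groups $H^1(E,1+\mathcal I/\mathcal I^m)$. The logarithm identifies these groups
with $H^1(E,\mathcal I/\mathcal I^m)$, whose inverse limit is zero by the theorem
on formal functions. So the trivialization extends to every $E_m$.

The spaces $H^0(E_m,L)$ are finite dimensional, so the extensions can be chosen
compatibly. By the theorem on formal functions again, $(\pi_*L)_x\to H^0(E,L)$ is
surjective. A lift of the trivializing section has no zeros over a neighbourhood of
$x$, because $\pi$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be given by Proposition \ref{P2} for $(i)$, and by Proposition \ref{P4} for
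$(ii)$. Let $F_Z$ be the bundle of Proposition \ref{bundle}. Choose a very ample
line bundle $L$ over $Z$ such that $F_Z\otimes L$ is globally generated. The
sections of $F_Z\otimes L$ and of $L$ embed $Z$ in the product $P$ of a
Grassmannian of rank two quotients and a projective space. Let $\mathcal F$ be the
external tensor product of the universal quotient bundle with $O(-1)$. Then
$\mathcal F|_Z\cong F_Z$.

Apply section 3 to $Z\subset P$. For $(i)$ take $\mu:Y\to Y_2$ from Proposition
\ref{cut}. For $(ii)$ put $Y_2=Y_1$ and let $\mu:Y\to Y_2$ be any projective
resolution. Quotient singularities are rational, so in both cases
\[
Z\subset Y_2,\qquad R\mu_*O_Y=O_{Y_2},\qquad H^i(Y,O_Y)=0\ \text{ for }i>0 .
\]
Put $X:=\Spec H^0(Y,O_Y)=\Spec H^0(Y_2,O_{Y_2})$. Then $f\mu$ factors as
\[
Y\overset{\mu}{\longrightarrow}Y_2\longrightarrow X\longrightarrow\Aff^\nu,
\]
where $X$ is normal and finite over $\Aff^\nu$. As $Z$ is connected, exactly one
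point $o\in X$ lies over $0$. We replace $X$ by its connected component containing
$o$, and $Y_2$, $Y$ by the preimages of this component. The projective morphism
$\pi:Y\to X$ is birational, because $f\mu$ is an immersion on a dense open set. It
satisfies $R\pi_*O_Y=O_X$. So $X$ has rational singularities, and in case $(i)$ its
dimension is four.

Define $F:=\mu^*p^*\mathcal F$. By Proposition \ref{contract}$(ii)$, the
scheme-theoretic fibre of $\pi$ over a point $x\neq o$ maps to a reduced point of
$Y_1$, so $F$ is trivial on it. The reduced fibre over $o$ maps to $B$, and
$\mathcal F|_B$ is trivial. Hence $F$ is trivial on all reduced fibres. By Lemma
\ref{line} we may shrink $X$ to an affine neighbourhood of $o$ so that $\det F$ is
trivial.

In case $(ii)$, the coordinates of $f$ lie in the maximal ideal of $o$. By
Proposition \ref{contract}$(iii)$, the sections of $I$ which cut out $Z_0$ lift to
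functions on $X$, and these also vanish at $o$. So the scheme-theoretic fibre of
$\pi$ over $o$ maps to $Z_0$. By Proposition \ref{P4}, $\mathcal F|_{Z_0}$ is
trivial. Hence $F$ is trivial on all scheme-theoretic fibres.

Finally, let $U$ be a neighbourhood of $o$ and let $k\geq1$. By the projection
formula, every section of $S^kF$ over $\pi^{-1}(U)$ is pulled back from a section
of $p^*S^k\mathcal F$ over the preimage of $U$ in $Y_2$. This preimage contains
$Z$, so the section vanishes on $B$ by Proposition \ref{bundle}. That proves
$(iii)$. In particular $F$ is not trivial over any such $\pi^{-1}(U)$, and it does
not descend.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Suppose $G$ is solvable, with unipotent radical $G_u$, and let $\mathcal P$ be a
$G$-bundle which is trivial on the reduced fibres. The group $G/G_u$ is a torus. By
Lemma \ref{line}, $X$ is covered by affine open sets $U$ such that
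$\mathcal P/G_u$ is trivial over $\pi^{-1}(U)$. There $\mathcal P$ reduces to
$G_u$. Now $G_u$ is an iterated extension of additive groups and
$H^1(\pi^{-1}(U),O)=0$, so $\mathcal P$ is trivial over $\pi^{-1}(U)$. Since $G$ is
affine and $\pi_*O_Y=O_X$, the transition functions come from $X$. So $(i)$ implies
$(ii)$. Clearly $(ii)$ implies $(iii)$.

Suppose $G$ is not solvable. Then there is a homomorphism $SL_2\to G$ with finite
kernel. Let $F$ be as in Theorem \ref{main}$(ii)$. A trivialization of $\det F$
makes it an $SL_2$-bundle. This is trivial on each scheme-theoretic fibre, since we
can rescale one vector of a frame by a unit. The induced $G$-bundle $\mathcal P$ is
then trivial on these fibres as well.

The vector bundle associated with $\mathcal P$ by a faithful representation of $G$
has a direct summand $S^kF$ with $k\geq1$. If $\mathcal P$ descended, this summand
would be generated by its sections over $\pi^{-1}(U)$ for some neighbourhood $U$ of
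$o$. That contradicts Theorem \ref{main}$(iii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{semiample}]
Take $F$ as in Theorem \ref{main}$(ii)$, and let $T=\PP(F)$ be the bundle of its
rank one quotients, with projection $q:T\to X$. Then $Rq_*O_T=O_X$. The fibre of
$q$ over $x$ is $\pi^{-1}(x)\times\PP^1$, and $O_T(1)$ restricts on it to the
pullback of $O_{\PP^1}(1)$. But $q_*O_T(k)=\pi_*S^kF$. By Theorem
\ref{main}$(iii)$, the whole fibre over $o$ lies in the relative base locus of
$O_T(k)$ for every $k\geq1$.
\end{proof}

\begin{remark}
The appendix shows that there is no example as in Theorem \ref{main}$(i)$ in
dimension two. We do not know whether there is one in dimension three. We have not
tried to minimize the dimension in Theorem \ref{main}$(ii)$.
\end{remark}

\section{Appendix}

We record that descent holds for all rational surface singularities. The argument
is the standard one, used in \cite[\S3]{FM} for rational double points.

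Let $\pi:Y\to X$ be a resolution of a surface with rational singularities. Let
$x\in X$ be a point whose reduced fibre $E$ is a curve, and let $F$ be a bundle
which is trivial on $E$. Every non-zero effective divisor $\Delta$ supported on $E$
has $H^1(O_\Delta)=0$. So $\chi(O_\Delta)\geq1$, the components of $E$ are smooth
rational curves, and $\chi(O_E)=1$.

Suppose $\chi(O_\Delta)=1$ and $\Delta\cdot C>0$ for a component $C$ of $E$. The
sequence
\[
0\rightarrow O_C(-\Delta)\rightarrow O_{\Delta+C}\rightarrow O_\Delta\rightarrow0
\]
gives $\chi(O_{\Delta+C})=2-\Delta\cdot C$. Hence $\Delta\cdot C=1$ and
$\chi(O_{\Delta+C})=1$. The bundle $F\otimes O_C(-\Delta)$ is then a sum of copies
of $O_{\PP^1}(-1)$, so a trivialization of $F$ on $\Delta$ extends to $\Delta+C$.

Starting from $\Delta=E$, this process ends at the fundamental cycle $\Delta_0$,
and $\mathfrak m_xO_Y=O_Y(-\Delta_0)$ by Artin \cite{A}. So each
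$O_{\Delta_0}(-k\Delta_0)$ with $k\geq0$ is a quotient of a sum of copies of
$O_{\Delta_0}$, and its $H^1$ vanishes. The trivialization therefore extends
successively to every multiple of $\Delta_0$. By the theorem on formal functions,
$F$ is trivial over the preimage of a neighbourhood of $x$.

\end{document}
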